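# Smooth structures on moduli spaces of connections for arbitrary Lie groups and compact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a compact connected manifold and $G$ a Lie group, with Lie algebra $\mathfrak g$. For $M$ a closed orientable surface and $G$ compact, Huebschmann proved that the Wilson loop mapping is a diffeomorphism from the moduli space of central Yang–Mills connections onto a space of representations. We prove this for every $M$ and every $G$, after replacing the ambient manifold of the representation space with a natural covering. On a closed oriented surface the connections need not be central. We then determine the groups for which the covering can be omitted over every $M$. For connected $G$ we determine all pairs $(M,G)$: the covering can be omitted for each real characteristic class if and only if $H_1(M,\mathbb Z)$ is torsion free or the Lie algebra of the largest central torus meets $[\mathfrak g,\mathfrak g]$ trivially. The diffeomorphism theorems also hold for the unreduced smooth structures.

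## Introduction

By a *smooth space* we mean a topological space together with an algebra of continuous functions on it. A *diffeomorphism* is a homeomorphism which identifies the algebras. A moduli space of connections becomes a smooth space through the gauge invariant smooth functions on the space of all connections. A space of representations becomes one through the conjugation invariant smooth functions on a product of copies of the group. Holonomy along finitely many loops maps the first space to the second. To say that this *Wilson loop mapping* is a diffeomorphism is to say, in particular, that every smooth gauge invariant function agrees on the moduli space with a smooth invariant function of these holonomies.

Huebschmann [7, Theorem 3.8] proved this for central Yang–Mills connections on a closed orientable surface with compact structure group. He used local models, the extension of functions invariant under a compact group, and a finite partition of unity. For a non-compact group the orbits need not be closed, the quotients need not be Hausdorff, and one cannot average. In fact the statement can then be false.

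We allow any compact connected manifold $M$ and any Lie group $G$. Our connections include the flat ones, the central Yang–Mills connections in every dimension, and all Yang–Mills connections on a closed oriented surface. When the curvature is not prescribed, its value at the base point is recorded along with the holonomies.

Our first main result has no further hypothesis on $M$ or $G$. It says that the Wilson loop mapping is a diffeomorphism, provided the holonomies around the 2-cells are recorded in the universal covering group of the identity component of $G$.

Our second main result says when this proviso can be dropped, so that the theorem of [7] holds in its original form. It can be dropped over every $M$ exactly when $\mathfrak g$ carries an invariant positive semidefinite form which is definite on the Lie algebra $\mathfrak t$ of the largest central torus of the identity component. Compact groups, semisimple groups, and linear groups with finitely many components have such a form. For connected $G$ the criterion for the pair $(M,G)$ is

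$$H_1(M,\mathbb Z)\ \text{is torsion free}\qquad\text{or}\qquad \mathfrak t\cap[\mathfrak g,\mathfrak g]=0 .$$

The closest related results known to us are these. Diez and Huebschmann [4] treat compact connected groups over a surface in the Fréchet setting, and obtain a homeomorphism which is a diffeomorphism on each stratum. Goldman and Millson [5] compare flat connections and representations over Artin local rings, and hence as germs at a point. Ho, Wilkin and Wu [6] give local models at good flat connections for complex reductive groups in any dimension. For $\mathrm{SL}(2,\mathbb C)$ and $\mathrm{SU}(1,1)$, Ashtekar and Lewandowski [1] show that Wilson loops separate all separable gauge orbits. None of these results identifies the global algebras of smooth invariant functions for a non-compact group.

Several of our ingredients have earlier sources. The group $\Gamma_\omega$ of Section 5 generalizes the group $\Gamma_{\mathbb R}$ of Atiyah and Bott [2, §6]. Lifting a relator to the universal covering group goes back to Milnor [15], and a logarithm of the relator occurs in the extended moduli spaces of [8] and [9]. The injectivity statement in Section 4 is of the kind studied by Lazard and Tits [13]. Correcting an approximate cocycle is a known device for almost flat bundles [3], [12]. There the error is small in a norm. Here the correction has to be equivariant under a non-compact group, on a neighbourhood large enough to carry an invariant cut-off function.

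Sections 1 and 2 introduce the spaces and maps, and Section 3 states the two main results. Section 4 constructs an invariant logarithm, and Section 5 describes the connection attached to a representation. The main results are proved in Sections 6 and 7. Section 8 extends them to the unreduced structures. Section 9 gives counterexamples on a single bundle, one of them over an orientable surface.

Two matters remain open here. For disconnected $G$ without a form as above and torsion free $H_1(M,\mathbb Z)$, the first result applies, but we have no criterion for omitting the covering. General non-central Yang–Mills connections in dimension above two are not treated.

## 1. Preliminaries

Throughout, $M$ is a compact connected manifold of positive dimension, possibly non-orientable or with boundary. We fix $Q\in M$ and put $\pi=\pi_1(M,Q)$.

Let $G$ be a real Lie group with identity component $G_0$, and let $p\colon\widetilde G\to G_0$ be the universal covering. Its kernel $Z$ is central in $\widetilde G$ and finitely generated. The exponential maps of $G$ and $\widetilde G$ are written $\exp$ and $\operatorname{Exp}$. The group $G$ acts on $\widetilde G$ by the automorphisms covering conjugation. We write $T$ for the largest torus in the centre of $G_0$, and $\mathfrak t$ for its Lie algebra.

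For a principal $G$-bundle $\xi\colon P\to M$, let $\mathcal A(\xi)$ be the space of smooth connections, with the $C^\infty$ topology. An *observable* is a real function $f$ of the isomorphism class of a pair $(\xi,A)$ which is continuous on each $\mathcal A(\xi)$ and smooth on each of its finite dimensional submanifolds. This is the notion of smoothness used in [7].

**Lemma 1.1.** *If $f$ is an observable and $A_t$, $t\in\mathbb R^k$, is a smooth family in $\mathcal A(\xi)$, then $f(A_t)$ is smooth in $t$.*

*Proof.* We work near $t=0$ and may assume $\dim G>0$. The image of $d_{A_0}$ on sections of $\mathrm{ad}(\xi)$ is then infinite dimensional. Hence we can choose sections $\eta_1,\dots,\eta_k$ successively so that the partial derivatives at $0$ of the gauge transformed family $\exp(\sum t_i\eta_i)\cdot A_t$ are linearly independent. Near $0$ this family parametrizes a submanifold, and $f$ takes the value $f(A_t)$ on it. ∎

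Fix a finite dimensional real vector space $V$ and a closed $V$-valued 2-form $\omega$ on $M$ whose values span $V$. A connection $A$ is *of type $\omega$* if its curvature is

$$K_A=\mathbf X\circ\omega$$

for a linear map $\mathbf X$ from $V$ to the $A$-parallel sections of $\mathrm{ad}(\xi)$. The sections $\mathbf X(v)$ then commute with each other. Indeed $[K_A,\mathbf X(v)]=d_Ad_A\mathbf X(v)=0$, a parallel section which vanishes at one point is zero, and the values of $\omega$ span $V$.

There are three principal cases.

* For $V=0$ we obtain the flat connections.
* For the area form of a closed oriented surface we obtain all solutions of the Yang–Mills equation $d_A{*}K_A=0$.
* On a closed Riemannian manifold, let $V$ be dual to the space of harmonic 2-forms and let $\omega$ be the tautological form. Then every central Yang–Mills connection is of type $\omega$.

Let $N$ be the space of isomorphism classes of pairs $(\xi,A)$ with $A$ of type $\omega$. It is the disjoint union of the moduli spaces of the individual bundles, each with its quotient topology. Let $C^\infty(N)$ be the algebra of restrictions of observables. A subset of a smooth space always carries the algebra of restricted functions.

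## 2. The Wilson loop mapping and its lift

Paths and homotopies are smooth, and stationary near the ends of their parameter intervals. Paths are composed from right to left, so that holonomy is multiplicative.

A *disc* bounded by a loop $\ell$ at $Q$ is a homotopy $D=(\ell_s)_{0\le s\le1}$ of based loops from the constant loop to $\ell$. It is oriented so that $\int_Dd\alpha=\int_\ell\alpha$, and its *flux* is $\int_D\omega$. Flux is additive under products of discs and is unchanged under conjugation by a loop. Reparametrizations and cancellations of retraced paths contribute no flux.

Choose loops $x_1,\dots,x_n$ at $Q$, and let $F$ be the free group on them. Choose words $r_1,\dots,r_m\in F$ and discs $D_j$ bounded by the loops $r_j$, and put $v_j=\int_{D_j}\omega$. These data define a map to $M$ from a 2-complex $M_2$ with one vertex. We require that

$$M_2\to M\ \text{ be bijective on }\pi_1\text{ and surjective on }\pi_2. \tag{2.1}$$

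The 2-skeleton of a finite complex with one vertex, homotopy equivalent to $M$, provides such data. For a closed surface the standard cell decomposition will do.

The group $G$ acts by conjugation on the manifold

$$B=\mathrm{Hom}(F,G)\times\mathrm{Hom}(V,\mathfrak g).$$

Define $\Phi\colon B\to G^m$ by $\Phi_j(\chi,X)=\chi(r_j)\exp(Xv_j)$. Let $R\subseteq B$ be given by the equations

$$[X(V),X(V)]=0,\qquad \mathrm{Ad}(\chi(x_\nu))X=X\quad(1\le\nu\le n),\qquad \Phi(\chi,X)=e. \tag{2.2}$$

For $V=0$ this is $\mathrm{Hom}(\pi,G)$. Put

$$\widehat B=\{(b,y)\in B\times\widetilde G^{\,m}\ :\ p(y_j)=\Phi_j(b)\text{ for all }j\}.$$

This $G$-manifold is a covering of an open and closed part of $B$. We also regard $R$ as a subspace of $\widehat B$, by means of $b\mapsto(b,e)$.

Choose finitely many bivectors on $M$ on which the values of $\omega$ form a basis of $V$, and join $Q$ to their foot points by paths. Let $A$ be any connection on a bundle $\xi$, and let $\widehat Q\in P$ lie over $Q$. We attach three items to these data.

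* Let $\chi_A\in\mathrm{Hom}(F,G)$ be the holonomy at $\widehat Q$.
* Let $X_A\in\mathrm{Hom}(V,\mathfrak g)$ send each chosen value of $\omega$ to the corresponding value of $K_A$, transported to $\widehat Q$ along the chosen path.
* For $D_j=(\ell_s)$, let $h_j(A)\in\widetilde G$ be the element defined by the path $s\mapsto\mathrm{Hol}_A(\ell_s)$.

The *Wilson loop mapping* and its *lift* are

$$\rho(A)=(\chi_A,X_A)\in B,\qquad \widehat\rho(A)=\bigl(\rho(A),\,(h_j(A)\operatorname{Exp}(X_Av_j))_j\bigr)\in\widehat B .$$

Parallel transport depends continuously and smoothly on $A$; see [7, Theorem 2.1] or [4, Lemma 5.1]. Hence so do $\rho$ and $\widehat\rho$. A change of $\widehat Q$ moves their values within a $G$-orbit. Thus $h\circ\widehat\rho$ is an observable for every $h\in C^\infty(\widehat B)^G$.

**Lemma 2.3.** *Let $A$ be of type $\omega$. If $\ell$ bounds $D$, then $\mathrm{Hol}_A(\ell)=\exp(-X_A\int_D\omega)$. Moreover $\rho(A)\in R$ and $\widehat\rho(A)=(\rho(A),e)$.*

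*Proof.* The map $X=X_A$ is the value of $\mathbf X$ at $\widehat Q$. Its image is therefore abelian and fixed by the holonomy.

Pull the bundle back to the square which parametrizes $D$, and write $D^*\omega=d\alpha$. Subtracting $\mathbf X\alpha$ from the connection form gives a flat connection for which $\mathbf X$ is still parallel. In its horizontal section through $\widehat Q$, the connection form of $A$ is $X\alpha$. Stokes' theorem now gives the formula. Applying the formula to all the loops $\ell_s$ of $D_j$ gives $h_j(A)=\operatorname{Exp}(-Xv_j)$. ∎

## 3. The main results

Let $\mathrm{Rep}=R/G$. By (2.3), $\rho$ induces a continuous map

$$\rho_\flat\colon N\to\mathrm{Rep}.$$

Restricting $C^\infty(B)^G$ and $C^\infty(\widehat B)^G$ to $R$ gives two algebras of functions on $\mathrm{Rep}$, written

$$C^\infty(\mathrm{Rep})\subseteq\widehat C^\infty(\mathrm{Rep}).$$

**Theorem 3.1.** *For every $M$, $G$ and $\omega$, the map $\rho_\flat$ is a diffeomorphism from $(N,C^\infty(N))$ onto $(\mathrm{Rep},\widehat C^\infty(\mathrm{Rep}))$. More precisely, it is a homeomorphism, and there is a linear map $f\mapsto h$ from the observables to $C^\infty(\widehat B)^G$ such that $f(A)=h(\widehat\rho(A))$ for every $A$ of type $\omega$.*

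A *weak orthogonal structure* on $G$ is an $\mathrm{Ad}(G)$-invariant positive semidefinite quadratic form $q$ on $\mathfrak g$ which is definite on $\mathfrak t$. If $T$ is trivial, as for a semisimple group, one may take $q=0$.

When $G$ has finitely many components, such a form exists if and only if $\mathfrak t\cap[\mathfrak g,\mathfrak g]=0$. Indeed, invariance makes $\mathfrak t$ orthogonal to $[\mathfrak g,\mathfrak g]$. Conversely, one can pull back an invariant scalar product from $\mathfrak g/[\mathfrak g,\mathfrak g]$, on which $G$ acts through a finite group. The condition holds if $G$ has a faithful finite dimensional representation, because an element of $\mathfrak t\cap[\mathfrak g,\mathfrak g]$ acts on each weight space of $T$ as a scalar of trace zero.

For connected $G$, the obstruction to lifting the structure group of $\xi$ to $\widetilde G$ lies in $H^2(M,Z)$. We call its image in $H^2(M,Z\otimes\mathbb R)$ the *real characteristic class* of $\xi$. Let $N_c\subseteq N$ be the union of the moduli spaces of all bundles with real characteristic class $c$, and put $\mathrm{Rep}_c=\rho_\flat(N_c)$.

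**Theorem 3.2.** *Let $\mathrm{Rep}$ carry the algebra $C^\infty(\mathrm{Rep})$.*

1. *If $G$ has a weak orthogonal structure, then $\rho_\flat\colon N\to\mathrm{Rep}$ is a diffeomorphism.*
2. *If $G$ is connected and $H_1(M,\mathbb Z)$ is torsion free, then $\rho_\flat\colon N_c\to\mathrm{Rep}_c$ is a diffeomorphism for every $c$.*
3. *If $G$ has no weak orthogonal structure and $H_1(M,\mathbb Z)$ has torsion, then there are two flat connections which are separated by an observable but by no function in $C^\infty(\mathrm{Rep})$. For connected $G$ both have real characteristic class zero.*

The following is an immediate consequence.

**Corollary 3.3.** *Let $\mathrm{Rep}$ carry the algebra $C^\infty(\mathrm{Rep})$.*

1. *For connected $G$, the map $N_c\to\mathrm{Rep}_c$ is a diffeomorphism for every $c$ if and only if $H_1(M,\mathbb Z)$ is torsion free or $\mathfrak t\cap[\mathfrak g,\mathfrak g]=0$.*
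2. *The map $N\to\mathrm{Rep}$ is a diffeomorphism for all $M$ and $\omega$ if and only if $G$ has a weak orthogonal structure. This can be tested on flat connections over the real projective plane.*
3. *For every bundle with connected structure group over a closed oriented surface, $\rho_\flat$ maps the moduli space of all Yang–Mills connections diffeomorphically onto its image.*

To recover the diffeomorphism of [7, Theorem 3.8], take $G$ compact and $M$ a closed oriented surface in (3.2)(1), and restrict to the central connections on one bundle. There $X$ is a fixed central element, and the functions of $C^\infty(\mathrm{Rep})$ are the restrictions of the smooth invariant functions on $\mathrm{Hom}(F,G)$.

*Remarks about the proofs.* The difficulty is to produce $h$ from $f$. A point $b\in R$ determines a connection $A_b$ through explicit transition functions. The same formulas make sense on all of $\widehat B$, but they need not satisfy the cocycle condition there. We correct them equivariantly, evaluate $f$ on the resulting connections, and multiply by an invariant cut-off function. Theorem 3.2 then becomes a finite dimensional comparison of $\widehat B$ with $B$.

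## 4. An invariant logarithm

**Lemma 4.1.** *Let $q$ be a weak orthogonal structure on $G$. There are an open neighbourhood $\Delta$ of $0$ in $\mathfrak g$ and a smooth function $\beta\colon G\to[0,1]$ with the following properties. The map $\exp$ is a diffeomorphism from $\Delta$ onto an open set. The function $\beta$ equals $1$ near $e$ and has support in $\exp\Delta$. Both $\Delta$ and $\beta$ are invariant under all automorphisms of $G$ which preserve $q$.*

*Proof.* Let $\mathfrak z$ be the centre of $\mathfrak g$. The group $\exp\mathfrak z$ is closed and is the product of $T$ with a vector group. The kernel of $\exp|_{\mathfrak z}$ is a lattice in $\mathfrak t$. Scale $q$ so that $q\ge8$ on the non-zero lattice points. Let $|Y|_{\rm sp}$ be the spectral radius of $\operatorname{ad}Y$, and put

$$\Delta=\{Y:|Y|_{\rm sp}<2,\ q(Y)<2\},\qquad \Delta'=\{Y:|Y|_{\rm sp}\le1,\ q(Y)\le1\}.$$

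For $Y\in\Delta$, no eigenvalue of $\operatorname{ad}Y$ is a non-zero multiple of $2\pi i$, so $\exp$ is a local diffeomorphism at $Y$. Also, $\operatorname{ad}Y$ is the principal logarithm of $\mathrm{Ad}(\exp Y)$.

Suppose $Y,Y'\in\Delta$ have the same exponential. Then $\operatorname{ad}Y=\operatorname{ad}Y'$, so $Y-Y'\in\mathfrak z$ and $\exp(Y-Y')=e$. Since $q(Y-Y')<8$, we get $Y=Y'$.

Next we show that $\exp\Delta'$ is closed. Let $Y_k\in\Delta'$ and suppose that $\exp Y_k$ converges. The spectra of the operators $\mathrm{Ad}(\exp Y_k)$ lie in the compact set $\{e^z:|z|\le1\}$, so their principal logarithms $\operatorname{ad}Y_k$ converge. Hence $Y_k=Y_k'+Y_k''$ with $Y_k'$ convergent and $Y_k''\in\mathfrak z$. Then $\exp Y''_k=\exp(-Y_k')\exp Y_k$ converges in $\exp\mathfrak z$, so $Y_k''$ is bounded modulo $\mathfrak t$. The same is then true of $Y_k$. Since $q(Y_k)\le1$ and the seminorm $\sqrt q$ is a norm on $\mathfrak t$, the sequence $Y_k$ is bounded. A subsequence therefore converges in $\Delta'$.

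Finally, let $\kappa(Y)$ be the sum of $q(Y)$ and the squares of the non-leading coefficients of the characteristic polynomial of $\operatorname{ad}Y$. For small $\varepsilon>0$ we have $\{\kappa\le\varepsilon\}\subseteq\Delta'$. Let $\eta\colon\mathbb R\to[0,1]$ be smooth, equal to $1$ near $0$, and supported in $[-\varepsilon,\varepsilon]$. Put $\beta(\exp Y)=\eta(\kappa(Y))$ for $Y\in\Delta$, and $\beta=0$ elsewhere. This function is smooth because $\exp\Delta'$ is closed. ∎

**Corollary 4.2.** *For every $G$, Lemma 4.1 applies to $\widetilde G$ with $q=0$. The resulting function $\widetilde\beta$ and the inverse $\operatorname{Log}$ of $\operatorname{Exp}|_\Delta$ are compatible with all automorphisms of $\widetilde G$. The function $\widetilde\beta$ vanishes near every central element $z\ne e$ of finite order.*

*Proof.* A central torus of $\widetilde G$ lies in a maximal compact subgroup. That subgroup is simply connected and so has finite centre. Hence the torus is trivial.

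Suppose $z=\operatorname{Exp}Y$ is central, with $Y\in\Delta$ and $z^d=e$ for some $d\ge1$. Then $\operatorname{ad}Y=0$, so the multiple $dY$ lies in $\Delta$. Injectivity gives $Y=0$. ∎

An invariant open set $O\subseteq\widehat B$ is called *wide* if it contains the support of an invariant smooth function $\theta$ on $\widehat B$ which equals $1$ near $R$. The set $\widehat B$ is wide, and so is every finite intersection of wide sets.

**Lemma 4.3.** *Let $O$ be wide.*

1. *The union of the components of $O$ which meet $R$ is wide.*
2. *Let $C\subseteq W\subseteq M$, with $C$ compact and $W$ open. Let $\psi$ be a smooth $G$-invariant function on $O\times W$ which vanishes on $R\times W$. Then $|\psi|<1$ on $O'\times C$ for some wide $O'\subseteq O$.*

*Proof.* If $\Psi$ is a smooth invariant function on $O$ vanishing on $R$, then $\{|\Psi|<\varepsilon\}$ is wide for every $\varepsilon>0$. To see this, multiply $\theta$ by $\eta\circ\Psi$, where $\eta$ equals $1$ near $0$ and has support in $(-\varepsilon,\varepsilon)$.

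For (1), let $\Psi$ be the characteristic function of the remaining components. For (2), choose $\lambda\in C_c^\infty(W)$ equal to $1$ on $C$ and an integer $k>\frac12\dim M$. Put

$$\Psi(b)=\|\lambda\,\psi(b,\cdot)\|^2_{H^k(M)} .$$

This function is smooth and invariant, and it vanishes on $R$. By Sobolev's inequality, $|\psi(b,\cdot)|<1$ on $C$ whenever $\Psi(b)$ is below a fixed positive constant. ∎

## 5. Representation spaces

Let $S$ be the normal closure of the elements $(r_j,v_j)$ in $F\times V$, and put

$$\Gamma_\omega=(F\times V)/S .$$

By (2.2), a point $b=(\chi,X)\in R$ defines a homomorphism $b\colon\Gamma_\omega\to G$, namely $b(w,v)=\chi(w)\exp(Xv)$.

**Lemma 5.1.** *If a word $w\in F$, viewed as a loop, bounds a disc $D$, then $(w,\int_D\omega)\in S$.*

*Proof.* Let $M_1$ be the 1-skeleton of $M_2$, and replace $M$ by the mapping cylinder of $M_2\to M$. By (2.1), $\pi_2(M,M_2)=0$. Hence $\pi_2(M_2,M_1)\to\pi_2(M,M_1)$ is onto. The first of these groups is generated by the $F$-translates of the 2-cells. Boundary and flux define a homomorphism $\pi_2(M,M_1)\to F\times V$, and it sends these translates to conjugates of the elements $(r_j,v_j)$. ∎

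Given a loop $\ell$ at $Q$, choose $w\in F$ and a disc $D$ bounded by $w^{-1}\ell$. Let $[\ell]\in\Gamma_\omega$ be the class of $(w,-\int_D\omega)$. By (5.1) it does not depend on the choices. It is multiplicative in $\ell$, and $[x_\nu]$ is the class of $(x_\nu,0)$. For $A$ of type $\omega$, (2.3) gives

$$\mathrm{Hol}_A(\ell)=\rho(A)[\ell]. \tag{5.2}$$

Fix a finite open cover $(U_i)$ of $M$ whose non-empty finite intersections are contractible, such as the open stars of a triangulation. Multiple indices will denote intersections. Choose $V$-valued 1-forms $\alpha_i$ on $U_i$ with $d\alpha_i=\omega$.

**Proposition 5.3.** *There are words $w_{ij}\in F$ and smooth maps $\varphi_{ij}\colon U_{ij}\to V$ with the following properties.*

1. *On $U_{ijk}$, the pair $(w_{ij}w_{jk}w_{ik}^{-1},\ \varphi_{ij}+\varphi_{jk}-\varphi_{ik})$ is constant and lies in $S$.*
2. *For $b=(\chi,X)\in R$, the transition functions $\chi(w_{ij})\exp(X\varphi_{ij})$ and the local forms $X\alpha_i$ define a bundle with a connection $A_b$ of type $\omega$. For a suitable base point, $\rho(A_b)=b$.*

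*Moreover, $\rho_\flat$ is bijective.*

*Proof.* Choose a path $a_i$ from $Q$ to a point $Q_i\in U_i$. Given a path $u$ from $Q$ to $x\in U_i$, choose a path $u_i$ in $U_i$ from $Q_i$ to $x$, and put

$$\delta_i(u)=[(u_ia_i)^{-1}u]\cdot\Bigl(1,-\int_{u_i}\alpha_i\Bigr)\in\Gamma_\omega .$$

By Stokes' theorem this does not depend on $u_i$. If $u'$ is a path in $U_i$ starting at $x$, and $\ell$ is a loop at $Q$, then

$$\delta_i(u'u)=\Bigl(1,-\int_{u'}\alpha_i\Bigr)\delta_i(u),\qquad \delta_i(u\ell)=\delta_i(u)[\ell]. \tag{5.4}$$

For $x\in U_{ij}$, the element $\gamma_{ij}(x)=\delta_i(u)\delta_j(u)^{-1}$ depends only on $x$, and $\gamma_{ij}\gamma_{jk}=\gamma_{ik}$. By the first identity in (5.4), $\gamma_{ij}$ is the class of a pair $(w_{ij},\varphi_{ij})$ with $w_{ij}$ constant and $d\varphi_{ij}=\alpha_j-\alpha_i$. This gives (1).

For $b\in R$, the cocycle $b(\gamma_{ij})$ defines a bundle with local sections $s_i$ satisfying $s_j=s_i\,b(\gamma_{ij})$. The image of $b$ fixes $X$, and $d\varphi_{ij}=\alpha_j-\alpha_i$. Hence the forms $X\alpha_i$ define a connection, and the constant $X$ defines a parallel map $\mathbf X$. The curvature is $\mathbf X\circ\omega$.

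The point $s_i(x)\,b(\delta_i(u))$ does not depend on $i$. By (5.4) it moves horizontally as $u$ is prolonged. Take its value for the constant path as base point. By (5.4) again, the holonomy along $\ell$ is $b[\ell]$. This proves (2), and hence the surjectivity of $\rho_\flat$.

By (5.2), two connections of type $\omega$ with the same image under $\rho$ have the same holonomy along every loop. Matching the end points of horizontal lifts then gives an isomorphism between them. Thus $\rho_\flat$ is injective. ∎

## 6. Correction of the cocycle

Let $C\subseteq M$ be compact. A *germ along $C$* is a smooth map $O\times W\to G$, where $O$ is wide and $W\supseteq C$ is open, which is equivariant for the action on $O$ and conjugation on $G$. Two such maps are identified if they agree on a smaller set of the same kind. The germs along $C$ form a group.

Germs along $C_1$ and $C_2$ which agree along $C_1\cap C_2$ glue to a germ along $C_1\cup C_2$. Indeed, sufficiently small neighbourhoods of $C_1$ and $C_2$ meet only inside a prescribed neighbourhood of $C_1\cap C_2$.

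A germ is *negligible* if some representative has a smooth equivariant lift $O\times W\to\widetilde G$ which equals $e$ on $R\times W$. The negligible germs form a normal subgroup. We write $\equiv$ for congruence modulo this subgroup.

**Lemma 6.1.**

1. *A germ is negligible if and only if it has the form $\exp Y$, where $Y\colon O\times W\to\mathfrak g$ is smooth, equivariant, and zero on $R\times W$.*
2. *A germ along $C_1\cup C_2$ which is negligible along $C_1$ and along $C_2$ is negligible.*

*Proof.* (1) The germ $\exp Y$ has the lift $\operatorname{Exp}Y$. Conversely, let $\widetilde g$ be a lift as in the definition. Apply (4.3)(2) to $\psi=1-\widetilde\beta\circ\widetilde g$ and to a compact neighbourhood of $C$ in $W$. After shrinking $O$ and $W$, the map $\widetilde g$ takes its values in $\operatorname{Exp}\Delta$. Put $Y=\operatorname{Log}\widetilde g$.

(2) By (4.3)(1) we may assume that the two lifts are defined over the same $O$, and that every component of $O$ meets $R$. Where both are defined, their quotient is a continuous map to the discrete group $Z$ which equals $e$ over $R$. The lifts therefore agree there, and they glue. ∎

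Choose compact sets $C_i\subseteq U_i$ which still cover $M$. On $\widehat B\times U_{ij}$ put

$$g_{ij}(\chi,X,y;x)=\chi(w_{ij})\exp(X\varphi_{ij}(x)).$$

**Lemma 6.2.** *Along $C_{ijk}$ we have $g_{ij}g_{jk}\equiv g_{ik}$.*

*Proof.* To a word $w$ and a $V$-valued smooth function $\varphi$ defined near $C_{ijk}$, assign the germ $\chi(w)\exp(X\varphi)$. This assignment is multiplicative modulo negligible germs. Indeed, the discrepancy for $(w,\varphi)$ and $(w',\varphi')$ has the lift

$$\operatorname{Exp}\bigl(-X(\varphi+\varphi')\bigr)\,\operatorname{Exp}\bigl(\mathrm{Ad}(\chi(w'))^{-1}X\varphi\bigr)\,\operatorname{Exp}(X\varphi'),$$

which equals $e$ over $R$ by (2.2). The germ assigned to a pair $(r_l,v_l)$ has the lift $y_l$, so it is negligible. Hence every element of $S$ is assigned a negligible germ. Now apply (5.3)(1). ∎

**Proposition 6.3.** *There are germs $g'_{ij}\equiv g_{ij}$ along $C_{ij}$ such that $g'_{ij}g'_{jk}=g'_{ik}$ along $C_{ijk}$.*

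*Proof.* Order the indices, and suppose that the germs $g'_{ij}$ with $i,j<k$ have been constructed. We define $g'_{ik}$ for $i<k$ by induction on $i$, in such a way that

$$g'_{ik}=g'_{il}\,g'_{lk}\quad\text{along }C_{ilk},\qquad l<i. \tag{6.4}$$

For $l,l'<i$, the two inductive hypotheses give

$$g'_{il}g'_{lk}=g'_{il}g'_{ll'}g'_{l'k}=g'_{il'}g'_{l'k}\quad\text{along }C_{ill'k}.$$

Thus the right-hand sides of (6.4) glue to a germ $g$ along $C=\bigcup_{l<i}C_{ilk}$.

By (6.2) and (6.1)(2), the germ $g_{ik}^{-1}g$ is negligible along $C$. Write it as $\exp Y$ on a set $O\times W$, as in (6.1)(1). Choose $\lambda\in C_c^\infty(W)$ equal to $1$ near $C$, extend $\lambda Y$ by zero, and put

$$g'_{ik}=g_{ik}\exp(\lambda Y).$$

If $C$ is empty, put $g'_{ik}=g_{ik}$. Then $g'_{ik}\equiv g_{ik}$, and (6.4) holds.

Finally put $g'_{ki}=(g'_{ik})^{-1}$ and $g'_{kk}=e$. All cocycle identities with indices at most $k$ follow. ∎

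*Proof of Theorem 3.1.* Only finitely many germs and identities occur in (6.3). Hence there are a wide set $O$ and open sets $W_i$, with $C_i\subseteq W_i\subseteq U_i$, such that the maps $g'_{ij}\colon O\times W_{ij}\to G$ form a cocycle which agrees with $g_{ij}$ over $R$. This cocycle defines a principal bundle $E\to O\times M$ with local sections $s_i$.

Let $(\lambda_i)$ be a partition of unity on $M$ subordinate to $(W_i)$. For $b=(\chi,X,y)\in O$, let $E_b$ be the restriction of $E$ to $\{b\}\times M$. Let $A_{b,i}$ be the connection over $W_i$ which has the form $X\alpha_i$ in the section $s_i$, and put

$$A_b=\sum_i\lambda_iA_{b,i}.$$

This family has three properties.

(i) For $b\in R$ it gives the connection of (5.3).

(ii) For $g\in G$, the pairs $(E_{gb},A_{gb})$ and $(E_b,A_b)$ are isomorphic. Indeed, in the sections $s_ig^{-1}$ the second pair has transition functions $g\,g'_{ij}(b,\cdot)\,g^{-1}=g'_{ij}(gb,\cdot)$, and $A_{b,i}$ has the form $\mathrm{Ad}(g)X\alpha_i$.

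(iii) Over a ball $O_0\subseteq O$ about a point $b_0$, the bundle $E$ is isomorphic to $O_0\times E_{b_0}$. The connections $A_b$, $b\in O_0$, then become a smooth family on one bundle.

By (i) and (iii), the map $R\to N$, $b\mapsto[A_b]$, is continuous. It induces the inverse of the bijection $\rho_\flat$, which is therefore a homeomorphism.

Let $f$ be an observable. The function $b\mapsto f(A_b)$ on $O$ is invariant by (ii), and it is smooth by (iii) and (1.1). Let $\theta$ be an invariant smooth function with support in $O$ which equals $1$ near $R$. Put

$$h(b)=\theta(b)\,f(A_b)$$

on $O$, and $h=0$ elsewhere. Then $h\in C^\infty(\widehat B)^G$, and $h$ depends linearly on $f$. By (i), (2.3) and (5.3), $h(\widehat\rho(A))=f(A)$ for every $A$ of type $\omega$.

Conversely, we saw in Section 2 that every function in $C^\infty(\widehat B)^G$ pulls back to an observable. ∎

## 7. Removal of the covering

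In view of (3.1), Theorem 3.2 is a statement about the two algebras $C^\infty(\mathrm{Rep})$ and $\widehat C^\infty(\mathrm{Rep})$.

*Proof of (3.2)(1).* Apply (4.1) to $G$, and let $\log$ be the inverse of $\exp|_\Delta$. Given $h\in C^\infty(\widehat B)^G$, put

$$h'(b)=\prod_j\beta(\Phi_j(b))\cdot h\bigl(b,(\operatorname{Exp}\log\Phi_j(b))_j\bigr)$$

when all $\Phi_j(b)$ lie in $\exp\Delta$, and $h'(b)=0$ otherwise. This is a smooth invariant function on $B$, and it agrees with $h$ on $R$. ∎

*Proof of (3.2)(2).* Let $\partial\colon\mathbb Z^m\to\mathbb Z^n$ be the cellular boundary map of $M_2$. Its cokernel $H_1(M,\mathbb Z)$ is free, so its image is a direct summand. Hence there is a homomorphism $\sigma=(\sigma_{j\nu})\colon\mathbb Z^n\to\mathbb Z^m$ with

$$\partial\sigma\partial=\partial .$$

We identify $Z^n$ and $Z^m$ with $\mathrm{Hom}(\mathbb Z^n,Z)$ and $\mathrm{Hom}(\mathbb Z^m,Z)$, and we compute in these groups additively.

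For $b=(\chi,X)\in B$, choose a lift $\widetilde\chi\colon F\to\widetilde G$. Put

$$\zeta_j=\widetilde\chi(r_j)\operatorname{Exp}(Xv_j),\qquad \widetilde\chi'(x_\nu)=\widetilde\chi(x_\nu)\prod_{j=1}^m\zeta_j^{-\sigma_{j\nu}},\qquad \Psi_j=\widetilde\chi'(r_j)\operatorname{Exp}(Xv_j).$$

If $\widetilde\chi$ is changed by $\eta\in Z^n$, then $\zeta$ changes by $\eta\partial$, and $\widetilde\chi'$ changes by $\eta-\eta\partial\sigma$. So $\Psi$ changes by $(\eta-\eta\partial\sigma)\partial=0$. Thus $\Psi$ and $b'=(p\widetilde\chi',X)$ depend only on $b$, and they do so smoothly and equivariantly. For each $z\in Z^m$ we obtain a smooth equivariant map

$$J_z\colon B\to\widehat B,\qquad J_z(b)=(b',\,z^{-1}\Psi(b)).$$

Now let $b\in R$. Then $\zeta\in Z^m$, and therefore

$$b'=b,\qquad \Psi(b)=\zeta-\zeta\sigma\partial\in Z^m .$$

The lift $\widetilde\chi$ determines a lift of the bundle of $A_b$ to $\widetilde G$ over the 1-skeleton. By (2.3), a lift over the cell $D_j$ has boundary holonomy $\operatorname{Exp}(-Xv_j)$. So, up to sign, $\zeta$ is the obstruction cochain of this bundle on $M_2$.

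If two points of $R$ give the same real characteristic class, their cochains $\zeta$ differ, after tensoring with $\mathbb R$, by a coboundary $\eta\partial$. Composition with $1-\sigma\partial$ kills coboundaries. Hence the values of $\Psi$ at the points of $R$ over $\mathrm{Rep}_c$ lie in a single coset $\Xi$ of the torsion subgroup of $Z^m$. This coset is finite.

Given $h\in C^\infty(\widehat B)^G$, put

$$h'(b)=\sum_{z\in\Xi}\ \prod_j\widetilde\beta\bigl(z_j^{-1}\Psi_j(b)\bigr)\cdot h(J_z(b)).$$

This is a smooth invariant function on $B$. For $b\in R$ over $\mathrm{Rep}_c$, only the term $z=\Psi(b)$ survives, by (4.2). That term equals $h(b,e)$. ∎

For the converse we need the following fact.

**Lemma 7.1.** *If $G$ has no weak orthogonal structure, then $T$ contains a circle $T_1$ such that every smooth conjugation invariant function on $G^n$ is constant on $T_1^n$.*

*Proof.* Let $L$ be the group of characters $k$ of $T$ for which $-i\,dk$ extends to a real linear form on $\mathfrak g$ with finite $G$-orbit. Suppose these forms $-i\,dk$ spanned $\mathfrak t^*$. We could then choose extensions of a basis and sum the squares of all members of their orbits. This sum would be a weak orthogonal structure. Hence they do not span, and the common kernel of the characters in $L$ contains a circle $T_1$.

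Let $h$ be smooth and invariant on $G^n$. For a character $k=(k_1,\dots,k_n)$ of $T^n$, put

$$h_k(x)=\int_{T^n}h(tx)\,\overline{k(t)}\,dt,\qquad x\in G_0^n .$$

Then $h_k(tx)=k(t)h_k(x)$ for $t\in T^n$, and $h_{gk}(gxg^{-1})=h_k(x)$ for $g\in G$.

Suppose $h_k(e)\neq0$. All characters in the $G$-orbit of $k$ occur in $h|_{T^n}$ with this same Fourier coefficient. By Parseval's identity the orbit is finite. The form $dh_k(e)/h_k(e)$ on $\mathfrak g^n$ extends $dk$, and it is fixed by the stabilizer of $k$, which has finite index. The imaginary parts of its components show that each $k_\nu$ lies in $L$.

So the Fourier series of $h|_{T^n}$ involves only characters which are trivial on $T_1^n$. ∎

*Proof of (3.2)(3).* Choose $w\in F$ whose class in $H_1(M,\mathbb Z)$ has finite order $d>1$. Choose a homomorphism $\phi\colon\pi\to T_1$ with $\phi(w)\ne e$. By (7.1), no function in $C^\infty(\mathrm{Rep})$ separates $(\phi,0)$ from $(1,0)$, where $1$ is the trivial representation. The two bundles are induced from flat circle bundles, so for connected $G$ their real characteristic classes vanish.

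It remains to separate the two points by an invariant smooth function on $\widehat B$. Let $\widehat B_0$ be the open and closed invariant subset on which $\chi$ takes its values in $G_0$. In $F$ we can write

$$w^d=\Bigl(\prod_s w_s\,r_{j_s}^{\epsilon_s}\,w_s^{-1}\Bigr)w',\qquad \epsilon_s=\pm1,\quad w'\in[F,F].$$

On $\widehat B_0$, using any lift $\widetilde\chi$ of $\chi$, put

$$\Theta=\Bigl(\prod_s\widetilde\chi(w_s)\,\bigl(y_{j_s}\operatorname{Exp}(-Xv_{j_s})\bigr)^{\epsilon_s}\,\widetilde\chi(w_s)^{-1}\Bigr)\widetilde\chi(w').$$

This does not depend on the lift. It is a smooth equivariant map $\widehat B_0\to\widetilde G$ with $p\,\Theta=\chi(w)^d$. Define

$$h=\sum_{p(g)=\chi(w),\ g^d=\Theta}\widetilde\beta(g)$$

on $\widehat B_0$, and $h=0$ elsewhere.

Locally, the lifts of $\chi(w)$ are the maps $zg_0$ with $z\in Z$, for one smooth lift $g_0$. The condition in the sum reads $z^d=\Theta g_0^{-d}$. Its right-hand side is locally constant, and it has finitely many solutions because $Z$ is finitely generated. So $h$ is smooth and invariant.

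At both of our points $\Theta=e$, because lifts of elements of $T$ are central. At $(1,0)$ the term $g=e$ gives $h\ge1$. At $(\phi,0)$ every $g$ in the sum is central, of finite order, and different from $e$. Hence $h=0$ there, by (4.2). The observable $h\circ\widehat\rho$ therefore separates the two connections. ∎

## 8. The unreduced smooth structures

So far we have divided by all functions which vanish on $R$. One may instead divide by the ideal of the equations (2.2). This distinction is raised in [7] after Theorem 7.14. It matters in higher dimensions, where representation schemes need not be reduced [10]. Following the idea of [5], we test the equations over local algebras.

Let $\Lambda$ be a non-zero finite dimensional quotient of $\mathbb R[[t_1,\dots,t_k]]$, with maximal ideal $\mathfrak m$. A *$\Lambda$-point* of a manifold is the Taylor expansion, read in $\Lambda$, of a smooth map defined near $0\in\mathbb R^k$. Smooth maps act on $\Lambda$-points. The $\Lambda$-points of $G$ form a Lie group $G_\Lambda$, the semidirect product of $G$ with the contractible group $\exp(\mathfrak g\otimes\mathfrak m)$; see [11, Chapter VIII].

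The manifolds $B$ and $\widehat B$ for the group $G_\Lambda$ consist of the $\Lambda$-points of those for $G$. Let $R_\Lambda$ be the solution set of (2.2) for $G_\Lambda$.

Every $G_\Lambda$-bundle is induced from a $G$-bundle. Its connections are the expansions of smooth families $A_t$ of $G$-connections. Likewise, isomorphisms of such bundles are expansions of smooth families of isomorphisms.

For an observable $f$, the expansion of $f(A_t)$ in $\Lambda$ depends only on that of $A_t$. Indeed, two families with the same expansion differ by a finite sum $\sum P_i(t)a_i(t)$, where the $a_i$ are smooth families of 1-forms and the polynomials $P_i$ vanish in $\Lambda$. By (1.1) the function $f(A_t+\sum s_ia_i(t))$ is smooth in $(s,t)$, and Hadamard's lemma in the variables $s_i$ gives the claim. Thus $f$ defines a $\Lambda$-valued function on the isomorphism classes of $G_\Lambda$-connections.

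The *unreduced algebra* of $N$ is the algebra of observables modulo those which vanish on all $G_\Lambda$-connections of type $\omega$, for all $\Lambda$. The two *unreduced algebras* of $\mathrm{Rep}$ are $C^\infty(B)^G$ and $C^\infty(\widehat B)^G$, each modulo the functions which vanish on every $R_\Lambda$. For $N_c$ and $\mathrm{Rep}_c$ we use only the $\Lambda$-points lying over these subsets.

A function vanishes on every $R_\Lambda$ exactly when, at each point, its Taylor series lies in the ideal generated by the Taylor series of the equations (2.2). These equations are real analytic. For finitely many analytic generators, Malgrange's theorem [14, Chapter VI, §1] says that this condition is equivalent to local membership in the ideal of smooth functions which they generate.

**Theorem 8.1.** *In (3.1), (3.2)(1) and (3.2)(2), the Wilson loop mapping induces an isomorphism of the corresponding unreduced algebras.*

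*Proof.* Taylor expansion commutes with parallel transport and curvature. Hence $\rho$ and $\widehat\rho$ induce on $\Lambda$-points the Wilson loop mappings for $G_\Lambda$. By (2.3) and (5.3), applied to $G_\Lambda$, the induced homomorphisms of unreduced algebras are well defined and injective.

For surjectivity, repeat Section 6, now requiring the lift of a negligible germ to equal $e$ on $R_\Lambda\times W$ for every $\Lambda$. In (6.1)(1), require $Y$ to vanish there. The proof of (6.1) is unchanged, since $\operatorname{Exp}$ and $\operatorname{Log}$ exchange these two conditions. The lifts used in (6.2) equal $e$ on $R_\Lambda$, by (2.2) for $G_\Lambda$. So (6.3) holds, and $g'_{ij}=g_{ij}$ on every $R_\Lambda$.

Let $b\in R_\Lambda$ be the expansion of a smooth map $b(t)$ into $O$. The expansion of the family $A_{b(t)}$ then has the transition functions and local forms given by (5.3) for $G_\Lambda$. Since $\theta=1$ near $R$, we get $h(b)=f(A_b)$ in $\Lambda$. This proves the assertion for (3.1).

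The two functions $h'$ of Section 7 agree with $h$ on the relevant $\Lambda$-points as well. For the first, use $\Phi=e$ on $R_\Lambda$. For the second, $\zeta$ still lies in $Z^m$ on $R_\Lambda$, and $\widetilde\beta$ is constant near each torsion element of $Z$. ∎

## 9. Examples

We show that the covering can be needed even when only one bundle is considered. Let $H=\mathbb R^2\times\mathrm U(1)$ be the reduced Heisenberg group, with product

$$(a,b,t)(a',b',t')=(a+a',\,b+b',\,tt'e^{iab'}).$$

**Proposition 9.1.** *Let $\mathrm{Rep}$ carry $C^\infty(\mathrm{Rep})$. The map $\rho_\flat$ restricts to a diffeomorphism on the moduli space of every bundle over $M$ with connected structure group if and only if $H_1(M,\mathbb Z)$ is torsion free.*

*Proof.* Sufficiency follows from (3.2)(2).

If there is torsion, choose $\phi\colon\pi\to\mathrm U(1)$ which is non-trivial on a torsion class. Let $\mathcal L$ be the associated flat line bundle. The Chern character of $[\mathcal L]-1$ vanishes, so this class has finite order in $K(M)$. For a large multiple $k$ of that order, $\mathcal L^{\oplus k}$ is trivial.

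Let $G$ be the quotient of $H\times\mathrm{SU}(k)$ in which the central $k$-th roots of unity of the two factors are identified. It contains $\mathrm U(k)$, its torus $T$ is the centre of $\mathrm U(k)$, and $\mathfrak t\subseteq[\mathfrak g,\mathfrak g]$. The proof of (3.2)(3) applies to $\phi$, with $T_1=T$. Both connections now live on the trivial bundle. ∎

**Proposition 9.2.** *There is a six-dimensional Lie group $G$ with two components which has the following property. Over every closed orientable surface $\Sigma$ of positive genus there is a $G$-bundle, with connected total space, carrying two flat connections which are separated by an observable but by no continuous invariant function on $\mathrm{Hom}(F,G)$.*

Thus connectedness cannot be omitted in (3.2)(2), and the statement of [7, Theorem 3.8] does not extend to all Lie groups.

*Proof.* Let $\tau$ be the involution $(a,b,t)\mapsto(a,-b,\bar t)$ of $H$, and let $H'=H\rtimes\langle\tau\rangle$. The element $\epsilon=(0,0,-1)$ is central in $H'$. Put

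$$G=\bigl(H'\times\mathrm{SU}(2)\bigr)\big/\langle(\epsilon,-1)\rangle .$$

Let $x_1,x_2$ be the first pair of standard generators of $\pi_1(\Sigma)$. Define representations $\phi_\pm$ in $H'\times\mathrm{SU}(2)$, and hence in $G$, by

$$x_1\mapsto(\tau,1),\qquad x_2\mapsto(1,\pm1),$$

with all other generators mapped to $e$. Every $\mathrm{SU}(2)$-bundle over $\Sigma$ is trivial. Hence the two flat connections live on the same $G$-bundle $\xi$. It is induced from $P'\times\mathrm{SU}(2)$, where $P'$ is the flat $H'$-bundle given by $x_1\mapsto\tau$. Its total space is connected.

For $b\ne0$, let $\chi_b\in\mathrm{Hom}(F,G)$ agree with $\phi_+$ except that $\chi_b(x_2)=(0,b,1)$. Choose $a$ with $e^{iab}=-1$. Conjugation by $(a,0,1)$ fixes $\tau$ and sends $(0,b,1)$ to $(0,b,-1)$. As $b\to0$, the points $\chi_b$ tend to $\phi_+$, and their conjugates tend to $\phi_-$. So no continuous invariant function separates $\phi_+$ from $\phi_-$.

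A connection on $\xi$ is a pair $(A',A'')$, with $A'$ on $P'$ and $A''$ on the trivial $\mathrm{SU}(2)$-bundle. Put

$$f(A',A'')=\operatorname{tr}\mathrm{Hol}_{A''}(x_2).$$

This smooth function takes the values $2$ and $-2$ on our two connections. It remains to prove that it is gauge invariant.

Cut $\Sigma$ along the simple closed curve $x_2$. The flat bundle $P'$ is trivial on the cut surface. A gauge transformation of $\xi$ becomes a map from that surface to $G$, with boundary values $\gamma$ and $\tau\gamma\tau^{-1}$. These two loops are homologous in $G$, because $\Sigma$ is orientable.

Each component of $G$ is homotopy equivalent to $\mathrm U(2)$. Its fundamental group is $\mathbb Z$, and conjugation by $\tau$ acts on it by $-1$. Hence $\gamma$ is null-homotopic and lifts to a loop in $H'\times\mathrm{SU}(2)$. Along $x_2$, the connection $A''$ therefore changes by an $\mathrm{SU}(2)$ gauge transformation, and $f$ is unchanged. Extended by zero to the other bundles, $f$ is the required observable. ∎
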